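\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\grp}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\inv}{^{-1}}
\newcommand{\secring}{\Gamma_c(\mathscr G,\mathcal O)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[The Effros--Hahn theorem with arbitrary coefficients]{The Effros--Hahn theorem for \'etale groupoid algebras with coefficients in an arbitrary sheaf}
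\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Castro, Gon\c{c}alves and Steinberg proved that the primitive ideals of an ample groupoid algebra with coefficients in a sheaf are induced from simple isotropy modules when all isotropy skew group rings are left max rings. We show that this hypothesis can be dropped on any set of units that is thin in the sense of the Glimm--Effros dichotomy, and that thinness is optimal. In particular, an ample groupoid satisfies the Effros--Hahn theorem for every sheaf if and only if its orbits are discrete. We also prove that semiprimitive ideals are intersections of induced primitive ideals, for every sheaf, if and only if each compactly generated subgroupoid has a finite orbit. When the isotropy groups are finite, the latter condition is equivalent to the Effros--Hahn theorem for all sheaves of PI rings. The groupoids need not be Hausdorff or second countable.
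\end{abstract}

\maketitle

\section{Introduction}

An ample groupoid $\grp$ and a $\grp$-sheaf of rings $\OO$ determine a convolution algebra $\secring$. This construction, introduced in \cite{GS}, covers both Steinberg algebras and the skew inverse semigroup rings of spectral actions. Each unit $x$ carries an isotropy skew group ring $B_x$, and a simple $B_x$-module induces a simple $\secring$-module. We call the annihilator of such a module an \emph{induced primitive ideal}. The aim of this paper is to determine exactly when the dynamics of $\grp$ forces every primitive ideal to be of this form, whatever the coefficients may be.

The question originates in a conjecture of Effros and Hahn on C*-algebras \cite{EH}, proved for amenable groups in \cite{GR} and for amenable groupoids in \cite{IW}. On the algebraic side, it was shown in increasing generality in \cite{DE,Dem,St,CGS} that every ideal is an intersection of annihilators of induced modules, which need not be simple. Exel conjectured that the primitive ideals of a Steinberg algebra are all induced primitive. Steinberg \cite{St} proved this when the isotropy algebras are \emph{left max rings}, that is, when each of their nonzero left modules has a maximal submodule. De Castro, Gon\c{c}alves and Steinberg \cite[Theorem~4.3]{CGS} extended his theorem to coefficients in a sheaf. Recently, Otero S\'anchez \cite{Ot} disproved Exel's conjecture with two examples built on the odometer, both obtained from the Jacobson radicals of the isotropy algebras. The induced primitive ideals of certain Kumjian--Pask algebras are computed in \cite{Ng}.

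We prove that the left max hypothesis is needed only outside a \emph{thin} set of units, meaning a set that contains no compact copy of the pattern of tail equivalence (Definition~\ref{d:thin}). Countable sets are thin. In a second countable groupoid, an invariant Borel set is thin precisely when it has a Borel transversal. The result is optimal: an invariant set that is not thin supports, for a suitable sheaf, a simple module whose annihilator is not induced primitive (Theorem~\ref{t:main}). The empty set gives back \cite[Theorem~4.3]{CGS}. At the other extreme, we find that the hypothesis can be deleted altogether if and only if all orbits of $\grp$ are discrete (Corollary~\ref{c:all}). For constant coefficients, the closely related $T_0$ condition on the orbit space occurs in the characterization of GCR Steinberg algebras in \cite{CSW}.

A second dividing line appears if one asks only that every primitive ideal be an intersection of induced primitive ideals. We show that this holds for all sheaves if and only if every compactly generated subgroupoid has a finite orbit (Theorem~\ref{t:semi}). Ample groupoids thus fall into three classes. The groupoid of tail equivalence lies in the middle one, where the Effros--Hahn theorem fails although the radical obstruction of \cite{Ot} is absent.

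The paper is organized as follows. After fixing notation in Section~\ref{s:back}, we study in Section~\ref{s:stalks} the stalks of a simple module. Thin sets are treated in Section~\ref{s:thin}, using a construction of Glimm \cite{Gl}.

In Section~\ref{s:prim} we prove Theorem~\ref{t:main}. The counterexamples have two ingredients. One is a domain that is not primitive, although a direct limit of matrix rings over it is. The other is a sheaf whose sections record a point of the unit space, in the spirit of the smash products of \cite{CM}; this prevents the isotropy groups from interfering. Section~\ref{s:semi} uses a sheaf of the same kind to prove Theorem~\ref{t:semi}.

Section~\ref{s:app} contains applications. We characterize the groupoids with finite isotropy that satisfy the Effros--Hahn theorem for all sheaves of PI rings (Theorem~\ref{t:PI}). Among second countable principal groupoids, these are the AF groupoids. We then consider group and inverse semigroup actions, and the algebra $C_c(\grp)$.

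\section{Background}\label{s:back}

We follow the conventions of \cite{CGS}, whose results are numbered as in the arXiv version. Modules are unitary left modules, primitive means left primitive, and compact spaces are Hausdorff.

\subsection{Groupoids}
Throughout, $\grp$ is an ample groupoid with unit space $X$, domain map $\dom$ and range map $\ran$. We write $\grp^a$ for the set of compact open bisections, $\grp_x^x$ for the isotropy group at $x$, and $\Orb(x)$ for the orbit of $x$. Each $W\in\grp^a$ gives a homeomorphism $y\mapsto W\cdot y$ from $\dom(W)$ to $\ran(W)$. For $C\subseteq X$, we let $W\cdot C$ be the image of $C\cap\dom(W)$.

A subgroupoid $\HH$, not necessarily open or closed, is \emph{compactly generated} if it is generated by a nonempty finite union of compact sets. Its unit space is then compact. Its generators can be covered by a list $V_1,\dots,V_r\in\grp^a$ that is closed under inversion. Joining each $y$ to the points $V_i\cdot y$ makes $X$ a locally finite graph, in which every orbit of $\HH$ is connected. We say that $\grp$ has \emph{locally finite orbits} if all orbits of all compactly generated subgroupoids are finite.

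\subsection{Convolution algebras with coefficients in a sheaf}
A \emph{$\grp$-sheaf of rings} is a sheaf $\OO$ of unital rings on $X$, with a continuous action of $\grp$ by ring isomorphisms $\alpha_\gamma\colon\OO_{\dom(\gamma)}\to\OO_{\ran(\gamma)}$. If $W\in\grp^a$ and $\psi$ is a section over $\ran(W)$, then $\psi\chi_W$ is the function equal to $\psi(\ran(\gamma))$ at $\gamma\in W$ and to zero elsewhere. Finite sums of these functions form the ring $A=\secring$, with product
\[(fg)(\gamma)=\sum_{\zeta\rho=\gamma}f(\zeta)\alpha_\zeta(g(\rho)).\]
The constant sheaf $\Delta(R)$ gives the Steinberg algebra over $R$.

By the disintegration theorem \cite[Theorem~2.6]{CGS}, every $A$-module $M$ is the module of compactly supported sections of a $\grp$-sheaf $\MM$ of $\OO$-modules. If $\beta$ denotes the action of $\grp$ on $\MM$, then
\[(fm)(x)=\sum_{\ran(\gamma)=x}f(\gamma)\beta_\gamma(m(\dom(\gamma))).\]
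Every element of a stalk is a value of a compactly supported section, and the set $\supp(m)=\{x\mid m(x)\ne0\}$ is compact. We say that $M$ is \emph{supported in} $Y\subseteq X$ if $\MM_x=0$ for $x\notin Y$.

An ideal is \emph{semiprimitive} if it is an intersection of primitive ideals. If $a$ belongs to the Jacobson radical $J(A)$, then $c=a+ca$ for some $c\in A$, and hence
\begin{equation}\label{e:quasi}
c=a+a^2+\dots+a^n+ca^n\qquad(n\geq1).
\end{equation}

\subsection{Induced modules}
Fix $x\in X$ and put $B_x=\OO_x\rtimes\grp_x^x$. Choose arrows $\eta_y\colon x\to y$ for $y\in\Orb(x)$, with $\eta_x=x$. The \emph{entries at $x$} of $f\in A$ are the elements
\[f_{zy}=\sum_{\zeta\colon y\to z}\alpha_{\eta_z\inv}(f(\zeta))\,\eta_z\inv\zeta\eta_y\in B_x\qquad(y,z\in\Orb(x)).\]
The module induced from a $B_x$-module $S$ is $\Ind_x(S)=\bigoplus_{y\in\Orb(x)}1_{\eta_y}\otimes S$, with action
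\begin{equation}\label{e:ind}
f(1_{\eta_y}\otimes v)=\sum_z1_{\eta_z}\otimes f_{zy}v.
\end{equation}
The stalk $\MM_x$ of an $A$-module $M$ is a $B_x$-module. For $m\in M$, put $m_y=\beta_{\eta_y\inv}(m(y))\in\MM_x$. The formula for the action on sections then reads
\begin{equation}\label{e:sec}
(fm)_z=\sum_yf_{zy}m_y.
\end{equation}

\begin{Thm}[{\cite[Lemma~3.4, Theorems~3.5 and~4.2]{CGS}}]\label{t:known}
Let $S$ be a $B_x$-module and $M$ an $A$-module.
\begin{enumerate}
\item An element of $A$ annihilates $\Ind_x(S)$ if and only if its entries at $x$ annihilate $S$.
\item $\Ann(M)\subseteq\Ann(\Ind_x(\MM_x))$.
\item If $S$ is simple, then so is $\Ind_x(S)$.
\end{enumerate}
\end{Thm}

We say that $\OO$ has the \emph{Effros--Hahn property} if every primitive ideal of $A$ is induced primitive, that is, equal to $\Ann(\Ind_x(S))$ for some $x$ and some simple $B_x$-module $S$.

\section{Stalks of simple modules}\label{s:stalks}

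In this section, $M$ is a simple $A$-module and $0\ne m\in M$. If an ideal $K$ does not annihilate $M=Am$, then $Km$ is a nonzero submodule. Consequently,
\begin{equation}\label{e:fix}
K\not\subseteq\Ann(M)\quad\Longrightarrow\quad fm=m\ \text{ for some }f\in K.
\end{equation}
For $F\subseteq\Orb(x)$, let $N_F=\sum_{y\in F}B_xm_y\subseteq\MM_x$. We call $F$ \emph{closed for $f$} if $\dom(\zeta)\in F$ whenever $\ran(\zeta)\in F$, $f(\zeta)\ne0$ and $m(\dom(\zeta))\neq0$.

\begin{Lemma}\label{l:key}
Let $S$ be a simple quotient of $N_F$. Then $\Ann(M)\subseteq\Ann(\Ind_x(S))$. If $fm=m$ and $F$ is closed for $f$, then $N_F=\sum_{y,z\in F}B_xf_{zy}m_y$, and $f$ does not annihilate $\Ind_x(S)$.
\end{Lemma}
\begin{proof}
The inclusion follows from Theorem~\ref{t:known}, since $S$ is a subquotient of $\MM_x$. For $z\in F$, we have $m_z=\sum_yf_{zy}m_y$ by \eqref{e:sec}, and the terms with $y\notin F$ vanish. This gives the formula for $N_F$. If all entries of $f$ annihilated $S$, then the surjection $N_F\to S$ would be zero.
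\end{proof}

The first item below is the argument of \cite[Theorem~4.3]{CGS}. For constant coefficients, the second goes back to \cite{St10}.

\begin{Prop}\label{p:two}
Let $M$ and $m$ be as above.
\begin{enumerate}
\item If $\MM_x\ne0$ and $B_x$ is a left max ring, then $\Ann(M)$ is induced primitive.
\item If $x$ is an isolated point of $\supp(m)$, then $\MM_x$ is simple and $M\cong\Ind_x(\MM_x)$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The set $F=\Orb(x)$ is closed for every $f$, and $N_F=\MM_x$ because $M=Am$. If $S$ is a simple quotient of $\MM_x$, then $\Ann(M)=\Ann(\Ind_x(S))$ by Lemma~\ref{l:key} and \eqref{e:fix}.

(2) Replacing $m$ by a suitable $\chi_Um$, we may assume that $\supp(m)=\{x\}$. Then every section in $M=Am$ is supported on a finite subset of $\Orb(x)$. Cutting sections down by the $\chi_U$, we see that $m'\mapsto\sum_y1_{\eta_y}\otimes m'_y$ is a bijection $M\to\Ind_x(\MM_x)$. It is $A$-linear by \eqref{e:ind} and \eqref{e:sec}. A proper nonzero submodule of $\MM_x$ would induce one of $M$, so $\MM_x$ is simple.
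\end{proof}

\section{Thin sets}\label{s:thin}

In this section and the next, $s,t,u$ denote finite words over $\{0,1\}$.

\begin{Def}\label{d:thin}
A nonempty compact set $Z\subseteq X$ is \emph{dyadic} if there are clopen subsets $Z_s$ of $Z$ and homeomorphisms $h_{s,t}\colon Z_t\to Z_s$, for $|s|=|t|$, such that:
\begin{enumerate}
\item $Z_\emptyset=Z$ and $Z_s=Z_{s0}\sqcup Z_{s1}$;
\item $h_{s,t}h_{t,u}=h_{s,u}$, and $h_{si,ti}$ is a restriction of $h_{s,t}$ for $i=0,1$;
\item $h_{s,t}$ is a restriction of $y\mapsto H_{s,t}\cdot y$ for some $H_{s,t}\in\grp^a$.
\end{enumerate}
A subset of $X$ is \emph{thin} if it contains no dyadic set.
\end{Def}

Note that $h_{s,s}$ is the identity, and that any composite of maps $h_{s,t}$, regarded as partial maps of $Z$, is either empty or again of the form $h_{s,t}$. The next lemma is a version of Glimm's construction \cite{Gl}.

\begin{Lemma}\label{l:glimm}
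Let $C\subseteq X$ be nonempty and closed. Suppose that, for each compact open $U$ meeting $C$, there is $V\in\grp^a$ such that $\dom(V)$ and $\ran(V)$ are disjoint subsets of $U$ and $\emptyset\ne V\cdot C\subseteq C$. Then $C$ contains a dyadic set.
\end{Lemma}
\begin{proof}
Let $U_0$ be a compact open set meeting $C$. Inductively, apply the hypothesis to $U_n$ to obtain $V_{n+1}$, and put $U_{n+1}=\dom(V_{n+1})$. Define $H_\emptyset=U_0$ and, for $|s|=n$, let $H_{s0}=H_sU_{n+1}$ and $H_{s1}=H_sV_{n+1}$. Then $\dom(H_s)=U_{|s|}$, and $\ran(H_{s0})$ and $\ran(H_{s1})$ are disjoint subsets of $\ran(H_s)$.

The nonempty compact sets $\bigcup_{|s|=n}H_s\cdot C$ decrease with $n$, and the first is $C\cap U_0$. Let $Z$ be their intersection, and put $Z_s=Z\cap\ran(H_s)$ and $H_{s,t}=H_sH_t\inv$. Since $H_{s,t}H_{tu}=H_{su}$ for all $u$, the bisection $H_{s,t}$ carries $Z_t$ onto $Z_s$. The resulting homeomorphisms satisfy Definition~\ref{d:thin}.
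\end{proof}

\begin{Prop}\label{p:support}
If $m$ is a nonzero element of a simple $A$-module, then $\supp(m)$ has an isolated point or contains a dyadic set.
\end{Prop}
\begin{proof}
Suppose that $C=\supp(m)$ has no isolated point, and let $U$ be a compact open set meeting $C$. Choose disjoint compact open sets $U',U''\subseteq U$, both meeting $C$. By simplicity, $m=f\chi_{U''}m$ for some $f\in A$. Hence $C$ is covered by finitely many compact sets $W\cdot(C\cap U'')$ with $W\in\grp^a$. One of them has nonempty interior relative to $C\cap U'$. So there are $W\in\grp^a$ and a compact open $O\subseteq U'$ with $\emptyset\ne C\cap O\subseteq W\cdot(C\cap U'')$. The bisection $V=U''W\inv O$ satisfies the hypothesis of Lemma~\ref{l:glimm}.
\end{proof}

The following proposition identifies the thin sets. Its last item is a form of the Glimm--Effros dichotomy.

\begin{Prop}\label{p:thin}
Let $\grp$ be an ample groupoid.
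\begin{enumerate}
\item Every countable subset of $X$ is thin.
\item $X$ is thin if and only if every orbit is a discrete subspace of $X$.
\item If $\grp$ is second countable, then an invariant Borel set $Y$ is thin if and only if some Borel set meets each orbit in $Y$ exactly once.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $Z$ be dyadic. For $n\geq0$, let $\tau_n$ be the involution of $Z$ that agrees with $h_{s1,s0}$ on $Z_{s0}$ whenever $|s|=n$. For each $z\in Z$, the points $\tau_nz$ are distinct and lie in $\Orb(z)$. Let $G$ be the group generated by the $\tau_n$, and let $Z'\subseteq Z$ be a minimal nonempty closed $G$-invariant set. It is infinite, so by minimality it has no isolated points. Thus $Z'$ is uncountable, and the $G$-orbits in it, being dense, are not discrete. This proves (1) and the ``if'' part of (2).

Conversely, a non-discrete orbit has no isolated points. Its closure $C$ is invariant, and each compact open $U$ meeting $C$ contains two distinct points of the orbit. A small bisection containing an arrow between them satisfies the hypothesis of Lemma~\ref{l:glimm}. This completes (2).

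For (3), cover $\grp$ by countably many $W_j\in\grp^a$. Suppose that $Y$ has a Borel transversal $D$ and contains $Z$. The Borel sets $W_j\cdot D$ cover $Y$, and each meets every orbit at most once. One of them is comeagre in a nonempty open subset $O$ of $Z'$. Choose $\tau\in G$ such that the open set $\{y\in O\mid y\neq\tau y\in O\}$ is nonempty. For a generic $y$ in this set, both $y$ and $\tau y$ lie in $W_j\cdot D$, a contradiction.

If $Y$ has no Borel transversal, then its orbit relation, a Borel equivalence relation with countable classes, is not smooth. Extend this relation to $X$ by equality. By \cite[Theorem~1.1]{HKL}, there is a continuous injection $\iota\colon\{0,1\}^{\mathbb N}\to X$ under which two sequences have related images exactly when they agree eventually. Its image $C$ lies in $Y$. Given a compact open $U$ meeting $C$, choose $s$ with $\iota(s\omega)\in U$ for all sequences $\omega$. The closed sets $\{\omega\mid W_j\cdot\iota(s0\omega)=\iota(s1\omega)\}$ cover $\{0,1\}^{\mathbb N}$, so one of them has an interior point $\omega$. The restriction of this $W_j$ to a small compact open neighborhood of $\iota(s0\omega)$ satisfies the hypothesis of Lemma~\ref{l:glimm}. Hence $Y$ is not thin.
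\end{proof}

\section{Primitive ideals}\label{s:prim}

We fix an arbitrary field $k$ for this section and the next.

\subsection{Sheaves of germs}\label{ss:germs}
Let $\Lambda$ be a unital $k$-algebra, and let $\Phi$ be a set of functions $X\to\Lambda$ containing the constant functions with values in $k$. No continuity is assumed. For $W\in\grp^a$ and $\phi\colon X\to\Lambda$, the \emph{translate} $W\phi$ equals $\phi(W\inv\cdot y)$ at $y\in\ran(W)$ and vanishes elsewhere. Let $\OO_x$ be the ring generated by the germs $[W\phi]_x$, for $W\in\grp^a$ and $\phi\in\Phi$. With the germ topology, these rings form a sheaf. Two bisections containing an arrow $\gamma$ agree near $\gamma$, so
\[\alpha_\gamma([\phi]_{\dom(\gamma)})=[W\phi]_{\ran(\gamma)}\qquad(\gamma\in W\in\grp^a)\]
is a well-defined continuous action by ring isomorphisms. We call $\OO$ the \emph{$\grp$-sheaf generated by $\Phi$}, and we identify a function with its section of germs.

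The ring $A=\secring$ is generated by the elements $\chi_W$ and $\phi\chi_U$, where $W\in\grp^a$, $\phi\in\Phi$ and $U\subseteq X$ is compact open. Indeed, a section over a compact open set is, on each piece of a finite clopen partition, a polynomial in translates, and $W\phi=\chi_W(\phi\chi_{\dom(W)})\chi_{W\inv}$.

Evaluating a germ at its base point gives homomorphisms $\mathrm{ev}\colon\OO_x\to\Lambda$ with $\mathrm{ev}\circ\alpha_\gamma=\mathrm{ev}$. Hence, for a $\Lambda$-module $\Omega$, the ring $A$ acts on $\bigoplus_{y\in X}\Omega$ by
\begin{equation}\label{e:rep}
f\cdot(y,v)=\sum_{\dom(\gamma)=y}\bigl(\ran(\gamma),\mathrm{ev}(f(\gamma))v\bigr),
\end{equation}
where $(y,v)$ denotes the vector $v$ placed in coordinate $y$.

\subsection{A bounded domain}
The next ring is an iterated version of the familiar idealizer of a principal right ideal in the Weyl algebra, cf.~\cite{Rob}.

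\begin{Lemma}\label{l:domain}
There are a unital $k$-algebra $R$ without zero divisors, proper ideals $T_1\supseteq T_2\supseteq\cdots$ of $R$, and nonzero idempotent matrices $E^{(n)}\in M_2(T_n)$ such that:
\begin{enumerate}
\item the entries of $E^{(n)}$ commute with those of $E^{(j)}$ for $j\ne n$;
\item every nonzero left ideal of $R$ contains some $T_n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $n$th Weyl algebra over $k$ has generators $p_1,q_1,\dots,p_n,q_n$, where $q_jp_j-p_jq_j=1$ and generators with different indices commute. It is a Noetherian domain in every characteristic. Let $D_n$ be its division ring of fractions, so that $k=D_0\subseteq D_1\subseteq\cdots$. The elements $p_n,q_n$ centralize $D_{n-1}$. Clearing denominators shows that the monomials $p_n^aq_n^b$ are linearly independent over $D_{n-1}$.

Let $Q_n$ be the $D_{n-1}$-span of the monomials $p_n^aq_n^b$ with $a\geq1$. It is the right ideal generated by $p_n$ in the ring generated by $D_{n-1}$, $p_n$ and $q_n$. Thus $Q_n$ is a $D_{n-1}$-bimodule, $Q_nQ_n\subseteq Q_n$, and $Q_n\cap D_{n-1}=0$. It follows that $Q_iQ_j\subseteq Q_{\max(i,j)}$ and that the sum
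\[R=k+Q_1+Q_2+\cdots\]
is direct. So $R$ is a subring of $\bigcup_nD_n$, and $T_n=\sum_{j\geq n}Q_j$ is a proper ideal.

If $0\neq b\in R$, then $b\in D_{n-1}$ for some $n$. Since $T_n$ is a right $D_{n-1}$-module, we get $T_n=(T_nb\inv)b\subseteq Rb$. This proves (2). Finally, put
\[E^{(n)}=\begin{pmatrix}p_n\\p_nq_n\end{pmatrix}\begin{pmatrix}q_n&-1\end{pmatrix}=\begin{pmatrix}p_nq_n&-p_n\\p_nq_n^2&-p_nq_n\end{pmatrix}.\]
The product of the row and the column in the opposite order is $q_np_n-p_nq_n=1$, so $E^{(n)}$ is idempotent. Its entries lie in $Q_n$ and satisfy (1).
\end{proof}

\subsection{The Effros--Hahn theorem}

\begin{Thm}\label{t:main}
Let $\grp$ be an ample groupoid and $Y$ an invariant set of units. The following are equivalent:
\begin{enumerate}
\item $Y$ is thin;
\item for every $\grp$-sheaf of rings $\OO$, each simple $\secring$-module supported in $Y$ is induced from a simple module over an isotropy skew group ring;
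\item for every $\grp$-sheaf of rings $\OO$, the annihilator of each simple $\secring$-module supported in $Y$ is an induced primitive ideal.
\end{enumerate}
If $Y$ is not thin, then \textup{(3)} fails for a sheaf of $k$-algebras with $\OO_x=k$ for all $x\notin Y$.
\end{Thm}
\begin{proof}
Propositions~\ref{p:support} and~\ref{p:two}(2) show that (1) implies (2), and (2) clearly implies (3). It remains to prove the last assertion. Let $Z\subseteq Y$ be dyadic, and take $R$, $T_n$ and $E^{(n)}$ from Lemma~\ref{l:domain}.

\emph{The sheaf.} Let $\Omega$ be the free left $R$-module with basis $\{[z]\mid z\in X\}$, and put $\Lambda=\mathrm{End}_k(\Omega)$. For $b\in R$ and $|s|=|t|$, define $\phi_{b,s,t}\colon X\to\Lambda$ to be zero outside $Z_t$ and, for $y\in Z_t$ and $r\in R$, by
\[\phi_{b,s,t}(y)(r[z])=\begin{cases}br[h_{s,t}(y)],&\text{if }z=y,\\0,&\text{otherwise.}\end{cases}\]
Let $\OO$ be generated by these functions and the scalars. A translate $W\phi_{b,s,t}$ vanishes outside the compact set $W\cdot Z_t\subseteq Y$. Hence $\OO_x=k$ for $x\notin Y$.

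Let $\pi$ be the representation \eqref{e:rep} of $A=\secring$, and put $\bar A=\pi(A)$. The underlying space is the free $R$-module with basis $[y,z]=(y,[z])$. We have $\pi(\chi_W)=\lambda_W$ and $\pi(\phi_{b,s,t})=b\rho_{s,t}$. Here $b$ denotes left multiplication by $b$, and the $R$-linear maps $\lambda_W$ and $\rho_{s,t}$ are given by
\[\lambda_W[y,z]=[W\cdot y,z]\quad(y\in\dom(W)),\qquad\rho_{s,t}[y,y]=[y,h_{s,t}(y)]\quad(y\in Z_t),\]
all other basis vectors being sent to zero.

Let $\Sigma$ be the set of products of operators $\lambda_W$ and $\rho_{s,t}$ with at least one factor of the second kind. Then $\bar A$ is spanned over $k$ by the $\lambda_W$ and the $b\sigma$, for $b\in R$ and $\sigma\in\Sigma$. Since $R$ commutes with the $\lambda_W$ and $\rho_{s,t}$, the span $\bar T_n$ of $T_n\Sigma$ is an ideal of $\bar A$.

Put $\theta_{s,t}=\lambda_{H_{s,t}}\rho_{s,t}$. It sends $[y,y]$ to $[h_{s,t}(y),h_{s,t}(y)]$ for $y\in Z_t$, and kills the other basis vectors. In particular, $e=\theta_{\emptyset,\emptyset}=\rho_{\emptyset,\emptyset}$ is the projection onto the span of the $[y,y]$ with $y\in Z$. An element $\sigma\in\Sigma$ sends each basis vector to zero or to a basis vector, moving the second coordinate by a fixed composite of maps $h_{s,t}$. Therefore:
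\begin{itemize}
\item[($*$)] for each $\sigma\in\Sigma$ there are $s,t$ such that $e\sigma e$ agrees with $\theta_{s,t}$ on some set of basis vectors and kills all the others.
\end{itemize}

\emph{The simple module.} For each $n$, the $\theta_{s,t}$ with $|s|=|t|=n$ are nonzero matrix units, and $\theta_{s,t}=\theta_{s0,t0}+\theta_{s1,t1}$. So they generate, together with $Re$, a copy of $R\otimes_k\bigotimes_{n\geq1}M_2(k)$ in $e\bar Ae$. Place $E^{(n)}$ in the $n$th tensor factor, indexing its rows and columns by $\{0,1\}$. By Lemma~\ref{l:domain}(1), this gives commuting idempotents. Their products
\[e_n=\sum_{|s|=|t|=n}E^{(1)}_{s_1t_1}\cdots E^{(n)}_{s_nt_n}\,\theta_{s,t}\in\bar T_n\qquad(n\geq1)\]
form a decreasing sequence of idempotents below $e$. They are nonzero because $R$ is a domain.

The left ideals $\bar A(e-e_n)$ increase with $n$. None contains $e$, since $(e-e_n)e_n=0$ while $ee_n\neq0$. By Zorn's lemma, their union lies in a maximal submodule of $\bar Ae$. Let $M$ be the simple quotient, viewed as an $A$-module, and let $m\neq0$ be the image of $e$. Then $em=m=e_nm$ for all $n$. Since $e$ is the image of a section supported in $Z$, we have $\supp(m)\subseteq Z$. So $M=Am$ is supported in $Y$.

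\emph{Its annihilator is not induced primitive.} Suppose that $\Ann(M)=\Ann(L)$, where $L=\Ind_x(S)$ and $S$ is simple. Then $L$ is a simple $\bar A$-module with $eL\ne0$ and $\bar T_nL\neq0$ for all $n$. We regard $eL$ as an $R$-module via $b\mapsto be$.

The idempotent $e$ comes from a section over $X$, so it preserves each summand $1_{\eta_y}\otimes S$. Hence we can choose $y$ and a nonzero $v=ev\in1_{\eta_y}\otimes S$. By simplicity $\bar T_1v=L$, so $v=\sum_ib_i\sigma_iv$ with $b_i\in T_1$ and $\sigma_i\in\Sigma$. For every compact open neighborhood $U$ of $y$, we have $\lambda_Uv=v$, and therefore
\[v=\sum_ib_i\varepsilon_iv,\qquad\text{where }\varepsilon_i=\lambda_Ue\sigma_ie\lambda_U.\]

Apply ($*$) to $\sigma_i$. If $s\ne t$, then a sufficiently small $U$ misses one of the disjoint closed sets $Z_s$ and $Z_t$, and then $\varepsilon_i=0$. If $s=t$, then $\varepsilon_i$ is the projection onto the span of a set of basis vectors. So, for small $U$, the $\varepsilon_i$ are commuting idempotents of $e\bar Ae$, and they commute with $Re$.

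Choose an atom $\varepsilon$ of the finite Boolean algebra that they generate below $e$, such that $w=\varepsilon v\ne0$. Multiplying the last equation by $\varepsilon$ gives $w=bw$, where $b\in T_1$ is the sum of those $b_i$ with $\varepsilon\varepsilon_i=\varepsilon$. As $1-b\neq0$, Lemma~\ref{l:domain}(2) gives $T_n\subseteq R(1-b)$ for some $n$, whence $T_nw=0$. Since $R$ commutes with $\Sigma$, it follows that $\bar T_nw=0$. Thus $\bar T_nL=\bar T_n\bar Aw=0$, a contradiction.
\end{proof}

We can now give the promised extension of \cite[Theorem~4.3]{CGS}.

\begin{Cor}\label{c:exceptional}
Let $Y$ be a thin set of units, and let $\OO$ be a $\grp$-sheaf of rings such that $B_x$ is a left max ring for all $x\notin Y$. Then the primitive ideals of $\secring$ are exactly the ideals $\Ann(\Ind_x(S))$, with $x\in X$ and $S$ a simple $B_x$-module.

Conversely, let $Y$ be an invariant set outside which the isotropy groups are finite. If the conclusion holds for all such sheaves, then $Y$ is thin.
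\end{Cor}
\begin{proof}
Let $m$ be a nonzero element of a simple module. If $\supp(m)\not\subseteq Y$, apply Proposition~\ref{p:two}(1). Otherwise $\supp(m)$ has an isolated point by Proposition~\ref{p:support}, and Proposition~\ref{p:two}(2) applies.

For the converse, suppose that $Y$ is not thin. The sheaf of Theorem~\ref{t:main} has $B_x=k\grp_x^x$ for $x\notin Y$. This ring is Artinian, and hence left max.
\end{proof}

Taking $Y=X$ and using Proposition~\ref{p:thin}(2), we obtain the following.

\begin{Cor}\label{c:all}
For an ample groupoid $\grp$, the following are equivalent:
\begin{enumerate}
\item every $\grp$-sheaf of rings has the Effros--Hahn property;
\item for every $\grp$-sheaf of rings, each simple module is induced from a simple module over an isotropy skew group ring;
\item every orbit of $\grp$ is discrete.
\end{enumerate}
\end{Cor}

\begin{Example}\label{ex:UHF}
Let $\grp$ be the AF groupoid of tail equivalence on $\{0,1\}^{\mathbb N}$. Here a constant sheaf already fails the Effros--Hahn property. Indeed, $\Gamma_c(\grp,\Delta(R))=R\otimes_k\bigotimes_nM_2(k)$ contains the idempotents $e_n$, so it has a simple module annihilated by no $T_n$. On the other hand, each simple $R$-module is annihilated by some $T_n$, by Lemma~\ref{l:domain}(2), and so is every module induced from it.

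Since $\bigotimes_nM_2(k)$ is central simple, the same lemma shows that $\Gamma_c(\grp,\Delta(R))$ is primitive, whereas $R$ is not. Moreover $J(R)=0$, because $M_2(T_n)$ contains a nonzero idempotent for every $n$. If $k$ has positive characteristic, then each $D_n$ is finite-dimensional over its center, so $R$ is an increasing union of PI rings.
\end{Example}

\section{Semiprimitive ideals}\label{s:semi}

By \cite[Theorem~3.5]{CGS}, every ideal is an intersection of annihilators of induced modules. We now determine when, for semiprimitive ideals, the inducing modules can be taken to be simple. We first need a combinatorial lemma.

Fix a list $V_1,\dots,V_r\in\grp^a$ closed under inversion. A \emph{walk} is a word $y_1\cdots y_n$ over the alphabet $X$ such that each $y_\nu$ with $\nu<n$ equals $V_i\cdot y_{\nu+1}$ for some $i$. A \emph{block} of a word is a string of consecutive letters. Put $\ell_0=1$ and $\ell_j=(2j+1)\ell_{j-1}$.

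\begin{Lemma}\label{l:walks}
Suppose that the $V_i$ cover the generators of a compactly generated subgroupoid with no finite orbit. Then there are compact sets $P_j\subseteq X^{j+1}$, for $j\geq1$, consisting of tuples with distinct entries, such that there are arbitrarily long walks satisfying:
\begin{itemize}
\item[(A)] for every $j\geq1$, each block of length $2\ell_j$ has a subsequence that belongs to $P_j$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $C$ be the unit space of the subgroupoid. We construct the $P_j$ together with open neighborhoods $O_j$ of $C$, starting from $O_0=X$. Suppose that $O_{j-1}$ is given. Each $x\in C$ lies in an infinite connected locally finite graph with vertices in $C$. So $x$ is the first letter of a walk with $j+1$ distinct letters, all in $C$. For $y$ in a compact open neighborhood of $x$, the same bisections give a walk starting at $y$ with $j+1$ distinct letters, all in $O_{j-1}$. Cover $C$ by finitely many such neighborhoods. Let $O_j$ be their union and $P_j$ the set of the corresponding walks, which is compact.

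We now define a word $w_j(y)$ for each $y\in O_j$. Let $w_0(y)=y$. For $j\geq1$, choose a walk $y_0\cdots y_j\in P_j$ with $y_0=y$, and put
\[w_j(y)=w_{j-1}(y_0)\cdots w_{j-1}(y_{j-1})\,w_{j-1}(y_j)\,w_{j-1}(y_{j-1})\cdots w_{j-1}(y_0).\]
By induction, $w_j(y)$ is a walk of length $\ell_j$ that begins and ends with $y$. It has a subsequence in $P_j$. For $i\leq j$, it is a concatenation of words $w_i(z)$, and a block of length $2\ell_i$ contains one of these entirely. For $i>j$, it has no block of length $2\ell_i$. Thus $w_j(y)$ satisfies (A).
\end{proof}

\begin{Thm}\label{t:semi}
For an ample groupoid $\grp$, the following are equivalent:
\begin{enumerate}
\item every compactly generated subgroupoid of $\grp$ has a finite orbit;
\item for every $\grp$-sheaf of rings $\OO$, each semiprimitive ideal of $\secring$ is an intersection of induced primitive ideals;
\item for every $\grp$-sheaf of rings $\OO$, the Jacobson radical of $\secring$ consists of the elements whose entries at $x$ lie in $J(B_x)$ for all $x\in X$.
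\end{enumerate}
If \textup{(1)} fails, then \textup{(2)} and \textup{(3)} fail for a sheaf of $k$-algebras.
\end{Thm}
\begin{proof}
Assume (1). It suffices to prove (2) for a primitive ideal $\Ann(M)$, with $M$ simple. Let $K$ be the intersection of the induced primitive ideals containing $\Ann(M)$, and suppose that $K\neq\Ann(M)$. Take $0\ne m\in M$ and, by \eqref{e:fix}, an element $f\in K$ with $fm=m$. Put $C=\supp(m)$, and let $W_1,\dots,W_l\in\grp^a$ cover the support of $f$.

The subgroupoid generated by $C$ and the compact sets $W_i\cap\dom\inv(C)\cap\ran\inv(C)$ has a finite orbit $F\subseteq C$. This orbit is closed for $f$. Fix $x\in F$. The $B_x$-module $N_F$ is nonzero and finitely generated, so it has a simple quotient $S$. By Lemma~\ref{l:key}, the ideal $\Ann(\Ind_x(S))$ contains $\Ann(M)$ but not $f$. This contradicts $f\in K$, and proves (2).

By Theorem~\ref{t:known}, the set described in (3) is the intersection of all induced primitive ideals, and it contains the radical. So (2) implies (3).

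Now suppose that (1) fails, and choose $V_1,\dots,V_r$ and $P_j$ as in Lemma~\ref{l:walks}. Consider the free $k$-algebra on the set $X\times\{1,\dots,r\}$. Blocks of a word satisfying (A) again satisfy (A). Hence the monomials $(y_1,i_1)\cdots(y_n,i_n)$ for which $y_1\cdots y_n$ violates (A) span an ideal. Let $\Lambda$ be the quotient. It is graded by length, and the remaining monomials form a basis.

Let $\OO$ be the $\grp$-sheaf generated by the scalars and the functions $\xi_i\colon X\to\Lambda$ given by $\xi_i(y)=(y,i)$. Put
\[a=\sum_{i=1}^r\xi_i\chi_{V_i}\in A=\secring.\]
We show that all entries of $a$ are radical, but that $a\notin J(A)$.

Fix $x$, and let $\mathcal T_x$ be the span of the nonempty products of germs $[W\xi_i]_x$ with $x\in\ran(W)$. Then $\mathcal T_xB_x$ is an ideal of $B_x$ containing the entries of $a$. We claim that it is nil. An element $b$ of this ideal involves finitely many germs $[W\xi_i]_x$. Let $F$ be the finite set of the corresponding points $W\inv\cdot x$, and put $j=|F|$. Applying $\alpha_g$, with $g\in\grp_x^x$, to such a germ does not change the point $W\inv\cdot x$. Therefore $b^{2\ell_j}$ is a linear combination of terms $ug$, where $g\in\grp_x^x$ and $u$ is the germ at $x$ of a function
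\[y\longmapsto(\varphi_1(y),i_1)\cdots(\varphi_n(y),i_n).\]
Here $n\geq2\ell_j$, and each $\varphi_\nu$ is continuous near $x$ with $\varphi_\nu(x)\in F$.

At $y=x$, the word $\varphi_1(y)\cdots\varphi_n(y)$ has at most $j$ distinct letters, so it has no subsequence in $P_j$. Since $P_j$ is closed, the same is true for all $y$ near $x$. Thus (A) fails near $x$, and $u=0$. This proves the claim, so the entries of $a$ lie in $J(B_x)$.

Suppose that $a\in J(A)$, and take $c$ as in \eqref{e:quasi}. Consider the representation \eqref{e:rep} on the graded space $\bigoplus_{y\in X}\Lambda$. The element $a$ raises degrees by one. Since $c$ is a polynomial in the generators of $A$, it does not lower degrees, and it raises them by at most some $d$. Put $n=d+1$ and apply
\[c=a+\dots+a^{n+1}+ca^{n+1}\]
to $(y,1)$. Comparing the components of degree $n$ gives $a^n\cdot(y,1)=0$ for every $y$.

However, Lemma~\ref{l:walks} provides a walk $y_1\cdots y_{n+1}$ satisfying (A), say with $y_\nu=V_{i_\nu}\cdot y_{\nu+1}$. Different sequences of indices contribute different monomials to $a^n\cdot(y_{n+1},1)$. Hence the basis monomial $(y_1,i_1)\cdots(y_n,i_n)$ occurs with coefficient $1$ in coordinate $y_1$. This contradiction shows that (3), and therefore (2), fails for $\OO$.
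\end{proof}

\section{Applications}\label{s:app}

\subsection{Sheaves of PI rings}
A \emph{PI ring} is a ring satisfying a multilinear identity with integer coefficients, one of which is $1$. For $n\geq1$ and a ring $R$, let $\mathfrak t_n(R)$ be the ideal generated by the values on $R$ of the multilinear identities of $M_n(\mathbb Z)$. Put $\mathfrak t_0(R)=R$. We use the following standard facts, for which see \cite[Chapter~1]{Row}.
\begin{itemize}
\item[(P1)] (Kaplansky) A primitive ring satisfying such an identity of degree $d$ is central simple of degree at most $d/2$.
\item[(P2)] A central simple algebra $R$ has $\mathfrak t_n(R)=0$ if and only if its degree is at most $n$.
\item[(P3)] (Razmyslov) There is a multilinear polynomial $g_n(x_1,\dots,x_{n^2},\mathbf y)$ over $\mathbb Z$, alternating in the $x_i$, whose values on $n\times n$ matrices over any nonzero commutative ring are central and not all zero.
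\end{itemize}
Suppose that $\mathfrak t_n(R)=0$, and let $Z$ be the center of $R$. The values of $g_n$ on $R$ lie in $Z$. The polynomial $\sum_{i=0}^{n^2}(-1)^ig_n(x_0,\dots,\widehat{x_i},\dots,x_{n^2},\mathbf y)x_i$ is alternating in $n^2+1$ variables, so it vanishes on $M_n(\mathbb Z)$ and hence on $R$. It follows that
\begin{equation}\label{e:capelli}
cR\subseteq Zr_1+\dots+Zr_{n^2}\qquad\text{whenever }c=g_n(r_1,\dots,r_{n^2},\mathbf y).
\end{equation}

\begin{Prop}\label{p:PI}
Suppose that $\grp$ has locally finite orbits. Let $M$ be a simple $A$-module, and let $x$ be a unit such that $\MM_x\neq0$, $\grp_x^x$ is finite and $\OO_x$ is a PI ring. Then $\Ann(M)$ is induced primitive.
\end{Prop}
\begin{proof}
Choose $m\in M$ with $m_x\ne0$. The compactly generated subgroupoids $\HH$ containing $x$ form a directed set. Write $N_\HH=N_F$, where $F$ is the orbit of $x$ in $\HH$. This module contains $m_x$ and is finitely generated over $\OO_x$. For any given $f\in A$, the set $F$ is closed for $f$ once $\HH$ is large enough.

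Let $K_n$ be the ideal of all $f\in A$ with $f(\gamma)\in\mathfrak t_n(\OO_{\ran(\gamma)})$ for every $\gamma$. Each element of $\mathfrak t_n(\OO_x)$ is the value at $x$ of a section in $K_n$. So $K_nM=0$ implies $\mathfrak t_n(\OO_x)\MM_x=0$. On the other hand, the entries of elements of $K_n$ lie in the ideal $\mathfrak t_n(\OO_x)B_x$. So, if $K_nM\neq0$, then \eqref{e:fix} and Lemma~\ref{l:key} give $\mathfrak t_n(\OO_x)N_\HH=N_\HH$ for all large $\HH$.

The latter is impossible for large $n$, since then $\mathfrak t_n(\OO_x)$ annihilates every simple $\OO_x$-module by (P1) and (P2). Let $n\geq1$ be least with $K_nM=0$. Put $R=\OO_x/\mathfrak t_n(\OO_x)$, and let $Z$ be its center. Then $\MM_x$ is an $R$-module. Fix a maximal ideal $\mathfrak m$ of $Z$ containing the annihilator of $m_x$.

For large $\HH$, the module $N=N_\HH$ satisfies $\mathfrak t_{n-1}(R)N=N$. By (P1) and (P2), the image of $R$ on any simple $R$-module quotient of $N$ is therefore central simple of degree exactly $n$. Thus no such quotient is annihilated by all values of $g_n$. Since $N$ is finitely generated, we get $N=c_1N+\dots+c_lN$ for some values $c_1,\dots,c_l$ of $g_n$. By \eqref{e:capelli}, $N$ is finitely generated over $Z$. As $m_x\in N$, Nakayama's lemma gives $\mathfrak mN\neq N$. In particular some $c_i\notin\mathfrak m$, and \eqref{e:capelli} shows that $R/\mathfrak mR$ is finite-dimensional over $Z/\mathfrak m$.

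Let $\mathfrak a$ be the preimage of $\mathfrak mR$ in $\OO_x$, and put $\mathfrak b=\bigcap_{g\in\grp_x^x}\alpha_g(\mathfrak a)$. This ideal does not depend on $\HH$. The ring $B_x/\mathfrak bB_x=(\OO_x/\mathfrak b)\rtimes\grp_x^x$ is left Artinian, so it has finitely many simple modules. Since $\mathfrak bN_\HH\neq N_\HH$ for all large $\HH$, one of these simple modules, say $S$, is a quotient of $N_\HH$ for a cofinal set of subgroupoids $\HH$. By Lemma~\ref{l:key}, $\Ann(\Ind_x(S))$ contains $\Ann(M)$ and contains no $f$ with $fm=m$. The two ideals are equal by \eqref{e:fix}.
\end{proof}

The converse direction of the next theorem extends the first example of \cite{Ot}.

\begin{Thm}\label{t:PI}
For an ample groupoid $\grp$ with finite isotropy groups, the following are equivalent:
\begin{enumerate}
\item $\grp$ has locally finite orbits;
\item every compactly generated subgroupoid of $\grp$ has a finite orbit;
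\item every $\grp$-sheaf of PI rings has the Effros--Hahn property;
\item the constant sheaf $\Delta(\mathbb Q[[t]])$ has the Effros--Hahn property.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (1) implies (2), and (3) implies (4). Proposition~\ref{p:PI} shows that (1) implies (3).

Assume (2) or (4), and put $A=\Gamma_c(\grp,\Delta(\mathbb Q[[t]]))$. Each $B_x$ is a finite algebra over $\mathbb Q[[t]]$, so $t\in J(B_x)$. Thus $tA$ lies in every induced primitive ideal. By Theorem~\ref{t:semi} or by (4), respectively, $tA\subseteq J(A)$.

Let $\HH$ be compactly generated, choose $V_1,\dots,V_r$ as in Section~\ref{s:back}, and put $a=t\sum_i\chi_{V_i}$. Take $c$ as in \eqref{e:quasi}, and let $A$ act on $\bigoplus_{y\in X}\mathbb Q[[t]]$ as in \eqref{e:rep}. Reducing \eqref{e:quasi} modulo powers of $t$, we find that coordinate $y$ of $c\cdot(x,1)$ is $\sum_{n\geq1}\nu_n(y)t^n$. Here $\nu_n(y)$ counts the sequences $(i_1,\dots,i_n)$ with $V_{i_1}\cdots V_{i_n}\cdot x=y$. This series is nonzero for every $y\ne x$ in the $\HH$-orbit of $x$. Only finitely many coordinates are nonzero, so the orbit is finite. This proves (1).
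\end{proof}

\begin{Rmk}
A principal ample groupoid has locally finite orbits if and only if it is a directed union of compact open subgroupoids. In the second countable case, this says that it is AF. To see the nontrivial direction, note that the groupoid is Hausdorff, and let $Q=Q\inv$ be a compact open set containing $\dom(Q)$. The compact sets $\dom(Q^{n+1}\setminus Q^n)$ decrease. Their intersection is empty because the orbits of the subgroupoid generated by $Q$ are finite. Hence this subgroupoid equals $Q^n$ for some $n$.

Example~\ref{ex:UHF} shows that PI rings cannot be replaced in Theorem~\ref{t:PI} by increasing unions of PI rings.
\end{Rmk}

\begin{Rmk}
Our results classify groupoids rather than rings. We do not determine the exact class of isotropy rings for which the Effros--Hahn theorem holds over all groupoids. Nor do we know whether commutative sheaves suffice to detect the failure of condition (1) of Theorem~\ref{t:semi} when the isotropy groups are infinite.
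\end{Rmk}

\subsection{Topological dynamics}

\begin{Cor}
Let a countable group $G$ act on a nonempty compact totally disconnected space $X$, and put $\grp=G\ltimes X$.
\begin{enumerate}
\item If each nontrivial element of $G$ has countably many fixed points, then every $\grp$-sheaf of left max rings has the Effros--Hahn property. In particular, Exel's conjecture holds for $\grp$ over every field.
\item If the action is minimal and $X$ is infinite, then some $\grp$-sheaf fails the Effros--Hahn property.
\item If a finitely generated subgroup of $G$ has no finite orbit in some nonempty closed set that it leaves invariant, then there is a $\grp$-sheaf for which some primitive ideal is not an intersection of induced primitive ideals.
\end{enumerate}
\end{Cor}
\begin{proof}
In (1), we have $B_x=\OO_x$ outside a countable set, so Corollary~\ref{c:exceptional} and Proposition~\ref{p:thin}(1) apply. Items (2) and (3) follow from Corollary~\ref{c:all} and Theorem~\ref{t:semi}.
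\end{proof}

By \cite[Theorem~9.5]{GS}, the skew inverse semigroup ring of a spectral action of an inverse semigroup $S$ is a convolution algebra over a groupoid of germs of $S$. If $S$ is locally finite, this groupoid has locally finite orbits, since a compact set consists of germs of finitely many elements of $S$. So, for every coefficient ring, each semiprimitive ideal of the skew inverse semigroup ring is an intersection of induced primitive ideals.

\subsection{Complex groupoid algebras}

\begin{Cor}
Let $\grp$ be a principal ample groupoid with locally finite orbits, for instance an AF groupoid. The primitive ideals of the convolution algebra $C_c(\grp)$ of continuous compactly supported complex functions are exactly the ideals
\[\{f\in C_c(\grp)\mid f\text{ vanishes on }\dom\inv(\overline{\Orb(x)})\},\qquad x\in X.\]
\end{Cor}
\begin{proof}
By \cite[Theorem~6.2]{CGS}, $C_c(\grp)\cong\secring$, where $\OO$ is the sheaf of germs of continuous functions on $X$. Each $B_x=\OO_x$ is a commutative local ring, whose only simple module is $\mathbb C$, given by evaluation at $x$. By Theorem~\ref{t:known}(1), the induced module is annihilated exactly by the functions vanishing on $\dom\inv(\Orb(x))$. This set is dense in $\dom\inv(\overline{\Orb(x)})$ because $\dom$ is open. Now apply Theorem~\ref{t:PI}.
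\end{proof}

\end{document}
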